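\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb}

\begin{document}

\begin{center}
{\large\bf The integrability degree of the four-dimensional nonlinear PDEs generated by differential reductions of the Kadomtsev-Petviashvili equation}

\vskip 10pt
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Zenchuk obtained two four-dimensional nonlinear PDEs from the matrix Kadomtsev-Petviashvili equation and left open whether they are completely integrable. We answer in the negative, in two senses. First, the largest families of plane waves whose nonlinear superpositions are meromorphic in the amplitudes have dimension exactly two, whereas complete integrability requires three. For the equation of Kadomtsev-Petviashvili type we find all generic superpositions of this kind. They form two families, and the second one is missing from the original construction. Second, the equations have no translation-invariant symmetries other than translations, even if formal series and inverses of arbitrary constant-coefficient operators are allowed. We also give a spectral problem for the underlying matrix system and solutions depending injectively on a matrix function of two variables. Of the two three-dimensional reductions, one is non-integrable and the other is completely integrable.
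\end{abstract}

%%%%%%%%%%%%%%%%
\section{Introduction}

The inverse spectral transform method (ISTM) \cite{GGKM}, the dressing method \cite{ZSh,ZM} and the Sato theory \cite{JM,OSTT} solve many nonlinear partial differential equations (PDEs) in two and three dimensions. In higher dimensions they usually give only a part of the solution space. For instance, the $n$-dimensional systems of \cite{ZS1} come with arbitrary functions of $n-2$ variables, one variable short of the Cauchy data. Other equations have been proposed as candidates for complete integrability \cite{Z10}. Whenever a variable is missing, one has to ask whether the method or the equation is responsible.

We settle this question for the equations derived by Zenchuk \cite{Z}, who combined the Frobenius reduction of \cite{ZS2} with a differential reduction of the matrix Kadomtsev-Petviashvili equation (KP). With $h=\partial_y^{-1}v_{xx}$ they read
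\begin{align}
&2v_{x\tau}-v_{yz}-h_x+2(v_xv_{yy}-v_yv_{xy})=0,\label{e1}\\
&(4v_t-v_{xxx}-6v_xh)_x-3v_{zz}+6(v_xv_{yz}-v_zv_{xy})=0.\label{e2}
\end{align}
Their $z$-independent reductions are
\begin{align}
&2v_{x\tau}-h_x+2(v_xv_{yy}-v_yv_{xy})=0,\label{e3}\\
&4v_t-v_{xxx}-6v_xh=0.\label{e4}
\end{align}
The times are $\tau$ and $t$. In \cite{Z} the variables $z,t$ are called $t_2,t_3$, and eqs.(\ref{e1}) and (\ref{e3}) are differentiated in $y$ and contain a removable constant $\nu_0$.

The solutions of \cite{Z} contain finitely many functions of one variable. It is argued there that these can approximate a function of two variables. The question of a function of three variables, i.e. of complete integrability, is posed as an open problem, as is the spectral representation of the differential reduction. We know of no later work on either problem.

The first question needs a precise formulation, because the Cauchy-Kovalevskaya theorem supplies local solutions with functions of three variables regardless of integrability. The linear parts of the equations have the plane waves $e^\theta$, where
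\begin{equation}\label{wave}
\begin{gathered}
\theta=my+kx+lz+\eta\tau+\omega t,\qquad mk\ne0,\qquad s=\frac km,\qquad\sigma=\frac lk,\\
\eta=\frac m2(\sigma+s^2),\qquad\omega=\frac k4(k^2+3\sigma^2).
\end{gathered}
\end{equation}
We shall also need the quantity
\begin{equation}\label{c}
c=\tfrac14(2\sigma-m^2-s^2).
\end{equation}
The waves form a three-dimensional manifold for eqs.(\ref{e1}) and (\ref{e2}), and a two-dimensional one ($l=0$) for eqs.(\ref{e3}) and (\ref{e4}). A dressing method superposes waves taken from some submanifold, and the amplitude distribution on this submanifold is its arbitrary function. If the method rests on a linear algebraic or Fredholm equation, the superposition is meromorphic in the amplitudes. We therefore define the {\it integrability degree} as the largest dimension of a manifold of waves having meromorphic superpositions. The details are in Sec.\ref{S:def}. Our results are the following.

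\begin{enumerate}
\item[(I)] {\it The matrix system behind eqs.(\ref{e1}) and (\ref{e2}) follows from the spectral problem (\ref{lin}). It has solutions depending injectively on an arbitrary matrix function of two variables. Eq.(\ref{e2}) has a second family with an arbitrary function of two variables.}
\item[(II)] {\it A generic collection of waves has a meromorphic superposition solving eq.(\ref{e2}) if and only if all the waves have the same $c$ or all have the same $\sigma$.}
\item[(III)] {\it The integrability degrees of eqs.(\ref{e1}), (\ref{e2}), (\ref{e3}), (\ref{e4}) are $2,2,1,2$ respectively. Only eq.(\ref{e4}) has the full degree.}
\item[(IV)] {\it Every translation-invariant formal symmetry of eq.(\ref{e1}), (\ref{e2}) or (\ref{e3}), in the nonlocal class of Sec.\ref{S:symb}, is a linear combination of the space and time translations.}
\end{enumerate}
Statement (IV) complements (III), since it assumes nothing about meromorphy. This matters for equations associated with commuting vector fields, whose inverse problem is nonlinear \cite{MS}.

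The main results are (II)--(IV). Statement (I) uses known tools: the dressing of Zakharov and Manakov \cite{ZM} and Hirota's method \cite{H}. The link between the Burgers and KP hierarchies is also known \cite{DMH,ZS2}. The second family comes from the observation that eq.(\ref{e4}) is the equation of Boiti, Leon, Manna and Pempinelli \cite{BLMP}, whose integrability and solitons are established \cite{BLMP,GNW}.

The closest precedent for our negative results is \cite{DGRW}, where a higher equation of the KP hierarchy, taken alone, was found to fail the usual integrability tests. A similar conclusion for another four-dimensional bilinear equation is reached in \cite{Sak}. Multi-soliton solutions as a criterion go back to Hirota and Hietarinta \cite{H,Hi}, and the use of branching in the variational equation goes back to Ziglin \cite{Zig}. The proof of (IV) adapts the resonance argument of Zakharov and Schulman \cite{ZSch} to the symbolic form of the symmetry approach \cite{MY,MN,W}.

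Secs.\ref{S:matrix} and \ref{S:sol} establish (I). Statements (II) and (III) are proved in Sec.\ref{S:degree}, and (IV) in Sec.\ref{S:sym}. Sec.\ref{S:concl} contains concluding remarks.

%%%%%%%%%%%%%%%%
\section{The matrix system and its spectral problem}\label{S:matrix}

\subsection{The matrix system and its scalar reduction}
Let $v,q,p$ be $M\times M$ matrix fields and put
\[
R_1=q_x+v_xv,\qquad R_2=q_y+v_x+v_yv,\qquad R_3=q_z-q_{xx}+(v_z-v_{xx})v.
\]
The system derived in \cite{Z} is
\begin{equation}\label{sys}
\begin{aligned}
E_0&:=v_x-v_{yy}-2q_y-2v_yv=0,\\
E_1&:=v_z-v_{xx}-2p_x-2R_1v-2v_x(q+v_y)=0,\\
E_2&:=v_\tau-v_{xy}-p_y-q_x-R_2v-v_y(q+v_y)=0,\\
E_3&:=4v_t-v_{xxx}-3v_{xz}-6p_z-6(q_z+v_zv+v_x^2)v\\
&\qquad-6v_x(q_x+v_{xy})-6R_1v_x-6v_z(q+v_y)=0.
\end{aligned}
\end{equation}
We have removed $\nu_0$ by renaming $q+\frac{\nu_0}2v$ as $q$ and $\partial_\tau-\frac{\nu_0}2\partial_x$ as $\partial_\tau$.

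For $M=1$ set $h=(v_y+2q+v^2)_x$ and $\Pi=p+qv+\frac13v^3+\frac12v_x$. Then $E_0=0$ gives $h_y=v_{xx}$, and
\begin{gather*}
E_1=v_z-2\Pi_x-2v_xv_y,\qquad E_2=v_\tau-\Pi_y-\tfrac12h-v_y^2,\\
E_3=4v_t-v_{xxx}-6\Pi_z-6v_yv_z-6v_xh.
\end{gather*}
The combinations $2(E_2)_x-(E_1)_y$ and $(E_3)_x-3(E_1)_z$ are eqs.(\ref{e1}) and (\ref{e2}). Below we often use a potential $F$, with $v=F_y$ and $h=F_{xx}$.

\subsection{The spectral problem}
Fix a constant $c$ and let
\[
\Lambda=\lambda^2+c,\qquad \xi(\lambda)=\lambda y+\Lambda x+\lambda\Lambda\tau+\Lambda^2z+\Lambda^3t.
\]
Let $\Gamma_a,\Gamma_b\subset\mathbb C$ be disjoint compact sets and let $\mu$ be a finite $M\times M$ matrix measure on $\Gamma_a\times\Gamma_b$. Consider the Fredholm equation
\begin{equation}\label{int}
\chi=I+K\chi,\qquad (K\chi)(\lambda)=\int\frac{\chi(a)\,e^{\xi(a)-\xi(b)}}{b-\lambda}\,d\mu(a,b).
\end{equation}
We work at points where $1-K$ is invertible on continuous matrix functions on $\Gamma_a$. For small $\mu$ these include any given bounded domain. Define the fields by the expansion
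\[
\chi=I-\frac v\lambda-\frac q{\lambda^2}-\frac{p-cv}{\lambda^3}+O(\lambda^{-4}),
\]
so that $\Lambda(\chi-I)=-v\lambda-q-p/\lambda+O(\lambda^{-2})$. We show that $\psi=\chi e^\xi$ satisfies
\begin{equation}\label{lin}
\begin{aligned}
\psi_x&=\psi_{yy}+(2v_y+c)\psi,\\
\psi_z&=\psi_{xx}+2v_x\psi_y+2R_1\psi,\\
\psi_\tau&=\psi_{xy}+v_y\psi_y+R_2\psi,\\
2\psi_t&=3\psi_{xz}-\psi_{xxx}+3(v_z-v_{xx})\psi_y+3R_3\psi.
\end{aligned}
\end{equation}

Let $\partial$ be the derivative in any of the five variables, and put $\nabla=\partial+(\partial\xi)(\lambda)$. The kernel of $\nabla K-K\nabla$ depends on $\lambda$ only through the polynomial $((\partial\xi)(\lambda)-(\partial\xi)(b))/(b-\lambda)$. Hence the class of functions $\phi$ for which $(1-K)\phi$ is a polynomial is preserved by every $\nabla$. It is also preserved by left multiplication by $\lambda$-independent matrices, and it contains $\chi$. If a member of this class vanishes at $\lambda=\infty$, its polynomial is zero, so the member itself is zero.

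The differences of the two sides of eqs.(\ref{lin}), divided by $e^\xi$, belong to this class. They are
\begin{align*}
&\chi_x-\chi_{yy}-2\lambda\chi_y-2v_y\chi,\\
&\chi_z-\chi_{xx}-2\Lambda\chi_x-2v_x(\chi_y+\lambda\chi)-2R_1\chi,\\
&\chi_\tau-\chi_{xy}-\lambda\chi_x-\Lambda\chi_y-v_y(\chi_y+\lambda\chi)-R_2\chi,\\
&2\chi_t-3\chi_{xz}+\chi_{xxx}-3\Lambda(\chi_z-\chi_{xx})-3(v_z-v_{xx})(\chi_y+\lambda\chi)-3R_3\chi.
\end{align*}
Their terms of order $\lambda^1$ and $\lambda^0$ cancel by the definition of $R_j$. This proves (\ref{lin}). The coefficients of $-\lambda^{-1}$ must then vanish as well. They are $E_0$, $E_1$, $E_2$ and
\[
E_3'=2v_t-3v_{xz}+v_{xxx}-3(p_z-p_{xx})-3(v_z-v_{xx})(q+v_y)-3R_3v.
\]
Since $E_3=2E_3'+3(E_1)_x$, the fields $v,q,p$ solve system (\ref{sys}).

Thus the spectral form of the differential reduction is the relation $\Lambda=\lambda^2+c$. For $c=0$ the variables $y,x,\tau,z,t$ are the times numbered $1,2,3,4,6$ of a KP hierarchy whose basic variable is $y$.

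%%%%%%%%%%%%%%%%
\section{Solutions with arbitrary functions of two variables}\label{S:sol}

\subsection{Waves with a common value of $c$}
The difference $\xi(a)-\xi(b)$ is the phase (\ref{wave}) with $m=a-b$, $s=a+b$ and $\sigma=a^2+b^2+2c$. So eq.(\ref{int}) superposes exactly those waves for which the quantity (\ref{c}) equals the chosen constant.

\paragraph{Solitons.}
Let $M=1$ and let $\mu$ have masses $m_j\epsilon_j$ at the points $(a_j,b_j)$, $j=1,\dots,N$, where $a_i\ne b_j$ for all $i,j$. Put $e_j=\epsilon_je^{\theta_j}$ and $C_{ij}=m_je_j/(a_i-b_j)$. Then
\[
\sum_j(I+C)_{ij}\chi(a_j)=1,\qquad v=\sum_jm_je_j\chi(a_j).
\]
The matrix $C_y+[{\rm diag}(a_j),C]$ has the entries $m_je_j$, and the commutator does not contribute to the trace of its product with $(I+C)^{-1}$. Therefore $v=F_y$, where
\begin{equation}\label{det}
F=\log\det(I+C).
\end{equation}
The difference $h-F_{xx}$ is a power series in the $e_j$ without constant term, and it is annihilated by $\partial_y$. It vanishes if all ${\rm Re}\,m_j>0$. Its coefficients are rational in $a_j,b_j$, so it always vanishes. Hence (\ref{det}) solves eqs.(\ref{e1}) and (\ref{e2}). If all $\sigma_j=0$, it solves eq.(\ref{e3}).

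\subsection{Waves with a common value of $\sigma$}
In terms of $U=2v_x$ and $W=2h$, the $x$-derivative of eq.(\ref{e4}) is
\[
4U_t=U_{xxx}+3(UW)_x,\qquad W_y=U_x.
\]
This is the equation solved in \cite{BLMP} by the ISTM for the operator $\partial_x\partial_y+U$. So eq.(\ref{e4}) is accessible to the ISTM, contrary to what was expected in \cite{Z}.

Moreover, for any constant $\sigma$ the substitution $x\to x+\sigma z+\frac34\sigma^2t$ turns a solution of eq.(\ref{e4}) into a solution of eq.(\ref{e2}). Indeed, $v_z=\sigma v_x$ annihilates the last bracket in (\ref{e2}), and the new term $3\sigma^2v_{xx}$ cancels $-3v_{zz}$.

To obtain explicit solutions, fix $\sigma$ and let $\mu$ be a finite measure with compact support in the quadrant $m,k>0$. Put $F=\log T$, where
\begin{equation}\label{pf}
T=\sum_{n\ge0}\frac1{n!}\int\prod_{i<j}\frac{(m_i-m_j)(k_i-k_j)}{(m_i+m_j)(k_i+k_j)}\ \prod_{j=1}^ne^{\theta_j}d\mu(m_j,k_j).
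\end{equation}
Each fraction is at most $1$ in modulus, so $T$ is an entire function. Formula (\ref{pf}) is the continuous version of the known soliton solution, and we include a short verification.

It suffices to take $\sigma=0$. Eq.(\ref{e4}) then has the Hirota form $D_y(4D_t-D_x^3)T\cdot T=0$. Let $V$ be the Vandermonde product. After clearing denominators, the part of degree $n$ in $\mu$ vanishes provided that the polynomial
\[
\Big[V(m)\sum_j m_j\Big]\,\Big[V(k)\Big(\big(\sum_j k_j\big)^3-\sum_j k_j^3\Big)\Big]
\]
sums to zero over the $2^n$ sign changes $(m_j,k_j)\to\pm(m_j,k_j)$.

For $n\le1$ the second bracket is zero. For $n\ge2$ the symmetric factors are the Schur polynomials $s_{(1)}$ and $3s_{(2,1)}$. The two brackets are therefore proportional to the alternants with the exponents
\[
\{0,\dots,n-3,\ n-2,\ n\}\qquad\mbox{and}\qquad\{0,\dots,n-3,\ n-1,\ n+1\}.
\]
A monomial survives the summation only if $m_j$ and $k_j$ have exponents of equal parity for every $j$. This is impossible, because the two sets contain different numbers of odd elements.

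The same proof applies to a measure concentrated at finitely many complex points with $(m_i+m_j)(k_i+k_j)\ne0$. In that case $T$ is a polynomial of degree one in each $e_j$.

\subsection{Independence of the functional parameters}
Both families determine their measures. For the first family take real intervals $\Gamma_a,\Gamma_b$, with $\Gamma_a$ to the right of $\Gamma_b$, and use $(m,k)=(a-b,a^2-b^2)$ as coordinates. In both families we then have $m\ge m_0>0$ on the support of $\mu$.

Put $z=\tau=t=0$. For $|x|<1$ and large negative $y$, the expansion in powers of $\mu$ converges absolutely and gives
\[
v=\int e^{my+kx}\,d\nu(m,k),\qquad \nu=\nu_1+\nu_2+\cdots.
\]
Here $\nu_1$ is $\mu$ for the first family and $m\mu$ for the second. The measure $\nu_n$ is $n$-linear in $\mu$, is carried by sums of $n$ points of its support, and has norm at most ${\rm const}^n$.

By uniqueness of the Laplace transform, $v$ determines $\nu$. For $n\ge2$ the restriction of $\nu_n$ to $m<(j+1)m_0$ involves only the restriction of $\mu$ to $m<jm_0$. Induction on $j$ now recovers $\mu$. In particular, the density of $\mu$ is an arbitrary function of two variables on which $v$ depends injectively. This completes the proof of (I).

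\paragraph{Solutions with breaking profiles.}
If a nonzero constant of integration is allowed in $h$, the parameter $\sigma$ may vary. We use the separation ansatz known for eq.(\ref{e4}) \cite{TLZ}. Take arbitrary functions $g(y)$, $f(r,t)$, $\sigma(r,t)$, and define $r(x,z,t)$ by $x+\sigma(r,t)z=f(r,t)$. Put
\[
v=\frac{g'}{r+g},\qquad h=\partial_x^2\log(r+g)+\frac{4r_t-r_{xxx}-3\sigma^2r_x}{6r_x}.
\]
Differentiation gives $4v_t-v_{xxx}-6v_xh=3\sigma^2v_x$. Since $r_z=\sigma r_x$, we also have $v_z=\sigma v_x$ and $v_{zz}=(\sigma^2v_x)_x$. Hence eq.(\ref{e2}) holds. The derivative $r_x$ becomes infinite where $f_r=z\sigma_r$. These solutions are not used below.

%%%%%%%%%%%%%%%%
\section{The integrability degree}\label{S:degree}

\subsection{Meromorphic superpositions}\label{S:def}
Write each equation in terms of $F$. For arbitrary linear forms $\theta,\theta'$, let $P(\theta)e^\theta$ be the value of the linear part on $e^\theta$. Let $Q(\theta,\theta')e^{\theta+\theta'}$ be the cross term of the quadratic part on $e^\theta+e^{\theta'}$. For eq.(\ref{e1}), and for eq.(\ref{e3}) with $l=0$,
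\begin{equation}\label{PQ1}
P=2mk\eta-m^2l-k^3,\qquad Q=2mm'(m'-m)(km'-k'm).
\end{equation}
For eq.(\ref{e2}),
\begin{equation}\label{PQ2}
\begin{aligned}
P&=m(4k\omega-k^4-3l^2),\\
Q&=6mm'(m-m')(lk'-l'k)-6kk'(k+k')(mk'+m'k).
\end{aligned}
\end{equation}
For eq.(\ref{e4}), $P=m(4\omega-k^3)$. We use the following terms.

\begin{itemize}
\item A collection of waves $\theta_1,\dots,\theta_N$ is {\it generic} if the $s_j$ are distinct and $P(\sum n_j\theta_j)\ne0$ for all integers $n_j\ge0$ of which at least two are nonzero.
\item A {\it superposition} is a power series $F=e_1+\dots+e_N+(\mbox{higher terms})$ in $e_j=\epsilon_je^{\theta_j}$ which solves the equation identically in the amplitudes $\epsilon_j$. For $N=1$ we call it a {\it profile}.
\item A superposition is {\it meromorphic} if it converges near the origin and $v=F_y$ extends to a meromorphic function of $(e_1,\dots,e_N)\in\mathbb C^N$.
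\item A set of waves is {\it solvable} if one can assign a profile to each of them so that every generic collection from the set has a meromorphic superposition with these profiles on the coordinate axes.
\item The {\it integrability degree} is the largest dimension of a solvable complex submanifold of the manifold of waves.
\end{itemize}

The surfaces $c={\rm const}$ are solvable for eqs.(\ref{e1}) and (\ref{e2}) by formula (\ref{det}). Its condition $a_i\ne b_j$ holds for generic collections, since otherwise $\theta_i+\theta_j=\xi(a_j)-\xi(b_i)$ would be a zero of $P$. Likewise, the curves $c={\rm const}$, $\sigma=0$ are solvable for eq.(\ref{e3}). By (\ref{pf}), the surfaces $\sigma={\rm const}$ are solvable for eq.(\ref{e2}), and the set of all waves is solvable for eq.(\ref{e4}). Here the denominators are factors of $P(\theta_i+\theta_j)$, so they do not vanish.

This gives the lower bounds in (III). It remains to show that no open set of waves is solvable for eq.(\ref{e1}), (\ref{e2}) or (\ref{e3}).

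\paragraph{Two waves.}
Introduce the notation
\[
m_\pm=m_2\pm m_1,\quad k_\pm=k_2\pm k_1,\quad s_+=s_1+s_2,\quad\delta=s_1-s_2,\quad d=\sigma_1-\sigma_2.
\]
These quantities satisfy
\begin{equation}\label{id}
\begin{gathered}
m_+k_+-m_-k_-=2m_1m_2s_+,\qquad m_+k_--m_-k_+=-2m_1m_2\delta,\\
m_+s_+-m_-\delta=2k_+,\qquad 2d+m_+m_--s_+\delta=4(c_1-c_2).
\end{gathered}
\end{equation}
Put $P_\pm=P(\theta_2\pm\theta_1)$ and $Q_\pm=Q(\pm\theta_1,\theta_2)$. Substitution of (\ref{wave}) into (\ref{PQ1}) gives
\begin{equation}\label{pm1}
P_\pm=\pm m_1m_2\delta\,(k_\pm\delta-m_\pm d),\qquad Q_\pm=2m_1^2m_2^2\,\delta\, m_\mp,
\end{equation}
and substitution into (\ref{PQ2}) gives
\begin{equation}\label{pm2}
P_\pm=\pm3k_1k_2m_\pm(d^2-k_\pm^2),\qquad Q_\pm=-6k_1k_2m_1m_2(m_\mp d+k_\pm s_+).
\end{equation}

\subsection{All generic meromorphic superpositions for eq.(\ref{e2})}
Suppose that a generic collection has a meromorphic superposition. Setting all amplitudes but two equal to zero, we obtain a meromorphic superposition of two waves,
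\begin{equation}\label{exp}
F=F_0(e_1)+e_2\phi(e_1)+O(e_2^2),\qquad\phi(0)=1.
\end{equation}
Since $P(n\theta_1)=n^3(1-n^2)m_1k_1^4\ne0$ for $n\ge2$, the profile is unique, and $F_0=\log(1+e_1)$. With $D=e_1\partial_{e_1}$, the equation linearized at $F_0$ takes the form
\begin{equation}\label{ode5}
P(\theta_2+D\theta_1)\phi+\sum_{j=0}^3\beta_j(e_1)D^j\phi=0.
\end{equation}
The first operator has the leading term $-m_1k_1^4D^5$. The $\beta_j$ are linear combinations of $D^2F_0=e_1/(1+e_1)^2$ and $D^3F_0$. So the only singular points are $0,-1,\infty$. We determine $\phi$ in three steps.

\paragraph{The function $\phi$ is single-valued.}
It is holomorphic at $0$, and $(m_2+m_1D)\phi$ is meromorphic by assumption. Continuation around $-1$ therefore changes $\Phi=e_2\phi$ by a $y$-independent solution of the linearized equation,
\[
\Phi_*={\rm const}\cdot\exp(\theta_2-m_2\theta_1/m_1).
\]
For such a function the linearized equation reduces to $(F_{0,xy}\Phi_{*,xx})_x=0$. The $x$ wave number of $\Phi_*$ is $-m_2\delta\neq0$, and $F_{0,xy}$ is not an exponential. Hence $\Phi_*=0$.

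\paragraph{The point $e_1=-1$.}
Put $e_1=-e^\zeta$, so that $D=\partial_\zeta$ and $D^2F_0=-\zeta^{-2}+O(1)$. The coefficient of $D^j$ in (\ref{ode5}) has a pole of order at most $5-j$, so the singularity is regular. The dominant terms of the last bracket in (\ref{e2}) cancel each other. The remaining dominant terms are proportional to $D^5\phi-12D(\zeta^{-2}D^2\phi)$, whose indicial polynomial is
\[
(n+1)\,n\,(n-1)(n-4)(n-6).
\]
Thus $\phi$ has at most a simple pole at $-1$.

\paragraph{The point $e_1=\infty$.}
Here $\beta_j=O(1/e_1)$, so this singularity is regular too, and $\phi$ is rational. If $\phi$ grows like $e_1^n$, then $P(\theta_2+n\theta_1)=0$. Genericity forces $n\le0$. Consequently, for some constant $A$,
\begin{equation}\label{phi}
\phi=\frac{1+Ae_1}{1+e_1}.
\end{equation}

\paragraph{The condition on the waves.}
Take the term of order $e_1$ of the linearized equation at zero and the term of order $1/e_1$ at infinity, where $F_0=\log e_1+1/e_1+\cdots$. They give
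\[
(A-1)P_++Q_+=0,\qquad (1-A)P_-+AQ_-=0.
\]
Elimination of $A$ yields
\begin{equation}\label{Z}
Z:=Q_+Q_--P_+Q_--P_-Q_+=0.
\end{equation}
By (\ref{pm2}),
\begin{align*}
\frac Z{18k_1^2k_2^2m_1m_2}={}&2m_1m_2(m_-d+k_+s_+)(m_+d+k_-s_+)\\
&+m_+(d^2-k_+^2)(m_+d+k_-s_+)-m_-(d^2-k_-^2)(m_-d+k_+s_+).
\end{align*}
The coefficients of $d^0$ and $d^1$ vanish by the first identity in (\ref{id}). The coefficients of $d^2$ and $d^3$ are $2m_1m_2(m_+m_--s_+\delta)$ and $4m_1m_2$. Hence
\begin{equation}\label{Z2}
Z=144\,(k_1k_2m_1m_2)^2(\sigma_1-\sigma_2)^2(c_1-c_2).
\end{equation}

So any two waves of the collection share $\sigma$ or share $c$. Suppose that two of them have different $\sigma$. They share $c$. Every other wave differs in $\sigma$ from one of these two, so it has the same $c$ as well. This proves the necessity in (II). Sufficiency is given by (\ref{det}) and (\ref{pf}). There are no other superpositions of these collections, because genericity determines the series recursively.

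The non-generic pairs and the zeros of (\ref{Z2}) lie in a countable union of hypersurfaces. Therefore no open set is solvable, and the degree of eq.(\ref{e2}) is two.

\subsection{Eqs.(\ref{e1}) and (\ref{e3})}
For these equations every function of $\theta_1$ is a solution, so all profiles must be considered. We show that a logarithmic branch point appears whichever profile is chosen.

Suppose that an open set of waves is solvable. Fix a wave $\theta_1$ in it, with profile $F_0$. Take $\theta_2$ with $\sigma_2=\sigma_1$, with $m_2$ close to $m_1$, and with small $\delta\ne0$. Multiples of waves are again waves, so (\ref{pm1}) gives
\begin{equation}\label{Pn}
P(n_1\theta_1+n_2\theta_2)=n_1n_2m_1m_2\delta^2(n_1k_1+n_2k_2).
\end{equation}
Hence all such pairs are generic.

\paragraph{The linearized equation.}
Use the expansion (\ref{exp}), put $\Phi=e_2\phi$, and denote $\partial_y$ by a prime. The quadratic part of the equation is unchanged if $\partial_x$ is replaced by $\partial_x-s_1\partial_y$. This operator annihilates $F_0$ and multiplies $\Phi$ by $-m_2\delta$. Together with (\ref{Pn}), this gives
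\[
\delta(\partial_y-m_2)(s_1\partial_y-m_2\delta)\Phi+2(F_0''\Phi''-F_0'''\Phi')=0.
\]
Equivalently,
\begin{equation}\label{ode2}
u\Phi''-\big(u'+m_2\delta(s_1+\delta)\big)\Phi'+m_2^2\delta^2\Phi=0,\qquad u=s_1\delta+2F_0''.
\end{equation}
By assumption $\Phi'/e_2$ is meromorphic in $e_1$. Eq.(\ref{ode2}) expresses $\Phi$ through $\Phi'$ and $\Phi''$, so $\phi$ is meromorphic too.

We have $F_0''=m_1^2e_1+O(e_1^2)$. For small $\delta$, the function $u$ therefore has exactly one zero $e_*\ne0$ in a fixed small disc around the origin. At this zero
\begin{equation}\label{zero}
u'=-m_1s_1\delta+O(\delta^2),\qquad u''=O(\delta).
\end{equation}
Fix $\delta$, and fix a loop in the disc which starts near $0$ and encircles $e_*$ but not $0$.

\paragraph{Continuation in $m_2$.}
The Frobenius solution $\phi$ with $\phi(0)=1$, and its continuation along the loop, are holomorphic in $m_2$ outside the discrete set $m_2=-nk_1/s_2$, $n\ge1$. For $m_2$ near $m_1$ this solution returns to itself. By the identity theorem it does so also for $m_2$ near $0$.

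At $m_2=0$ we have $\phi\equiv1$. Hence
\[
w=\frac{\Phi'}{m_2\Phi}=1+\frac{\phi'}{m_2\phi}=w_0+m_2w_1+\cdots
\]
is holomorphic at $m_2=0$. It equals $1$ at $e_1=0$, and each $w_j$ returns to itself along the loop. Eq.(\ref{ode2}) becomes
\[
uw'-u'w+m_2\big(uw^2-\delta(s_1+\delta)w+\delta^2\big)=0.
\]
The first two orders in $m_2$ give
\[
w_0=\frac u{s_1\delta},\qquad
\Big(\frac{w_1}u\Big)'=-\frac u{s_1^2\delta^2}+\frac{s_1+\delta}{s_1u}-\frac{\delta^2}{u^2}.
\]
The residue in $y$ of the last expression at the zero of $u$ is
\[
\frac{(s_1+\delta)u'^2+s_1\delta^2u''}{s_1u'^3}.
\]
By (\ref{zero}), the numerator equals $m_1^2s_1^3\delta^2+O(\delta^3)$, which is nonzero for small $\delta$. So $w_1$ does not return to itself. This contradiction completes the proof of (III).

\paragraph{Solitons of eq.(\ref{e1}).}
Suppose that a generic collection has a superposition $F=\log T$, with $T$ of degree one in each $e_j$. Then (\ref{phi}) and (\ref{Z}) hold for every pair. Eqs.(\ref{pm1}) and (\ref{id}) give $Z=16m_1^4m_2^4\delta^2(c_1-c_2)$. Thus (\ref{det}) exhausts the generic multi-soliton solutions of eq.(\ref{e1}).

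\paragraph{Common solutions of eqs.(\ref{e1}) and (\ref{e2}).}
In a common superposition, convergent or not, the two equations must give the same coefficient of $e_1e_2$. Let the superscripts $(1)$ and $(2)$ refer to (\ref{pm1}) and (\ref{pm2}). By (\ref{id}), this requirement reads
\[
P_+^{(1)}Q_+^{(2)}-P_+^{(2)}Q_+^{(1)}=24\,k_1k_2m_1^2m_2^2\,\delta\,k_+^2\,(c_1-c_2)=0.
\]
So every common superposition of a collection which is generic for eq.(\ref{e2}) and has all $k_i+k_j\ne0$ is given by (\ref{det}). In this class the spectral problem (\ref{lin}) misses nothing.

%%%%%%%%%%%%%%%%
\section{Absence of higher symmetries}\label{S:sym}

\subsection{Symmetries and resonances}\label{S:symb}
We regard eqs.(\ref{e1})--(\ref{e3}) as evolution equations for $F$. Let $\kappa$ be the spatial wave vector, i.e. $(m,k,l)$, or $(m,k)$ for eq.(\ref{e3}). Let $\Omega(\kappa)$ be the frequency $\eta$ or $\omega$. Consider the formal flows
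\begin{equation}\label{flow}
\dot F=\sum_{n\ge1}\frac1{n!}S_n(F,\dots,F).
\end{equation}
The $n$-linear operator $S_n$ maps exponentials with wave vectors $\kappa_1,\dots,\kappa_n$ to their product times a symmetric rational symbol $S_n(\kappa_1,\dots,\kappa_n)$. We require the denominator of this symbol to be a product of polynomials, each depending on one partial sum $\kappa_J=\sum_{j\in J}\kappa_j$.

This class contains every expression built from $F$ by products, constant-coefficient differential operators and their inverses, nested to any depth. In particular, it contains the quasi-local polynomials of \cite{MY,W}. A {\it symmetry} is a flow of this class which commutes with the equation, degree by degree. We write $f=S_1$ and
\[
\Delta_nf=f(\kappa_1)+\dots+f(\kappa_n)-f(\kappa_1+\dots+\kappa_n).
\]

\paragraph{Reduction to the linear symbol.}
Define rational functions $B_n$ by $B_1=1$ and
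\begin{equation}\label{B}
P(\theta_1+\dots+\theta_n)B_n=-\sum_{\{J,J'\}}Q(\theta_J,\theta_{J'})B(J)B(J').
\end{equation}
The sum runs over unordered partitions of $\{1,\dots,n\}$ into two nonempty sets. Here $\theta_J=\sum_{j\in J}\theta_j$, and $B(J)$ is $B_{|J|}$ evaluated on the waves of $J$. The factor on the left is a nonzero multiple of $\Delta_n\Omega$. It is not identically zero for $n\geq2$, because the Hessian of $\Omega$ is not.

Eq.(\ref{B}) says that the invertible formal substitution $F=\sum_n B_n(\Phi,\dots,\Phi)/n!$ transforms the equation into its linear part. The same substitution transforms a symmetry into a flow with rational symbols which commutes with this linear part. For $n\ge2$ the $n$th symbol of the new flow is annihilated by $\Delta_n\Omega$, so it is zero. The new flow is therefore linear, with the symbol $f$.

It follows that {\it a symmetry is determined by $f$}. It also follows that
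\begin{equation}\label{hom}
(\Delta_2f)B_2=S_2,\qquad
(\Delta_3f)B_3=S_3+\sum_{\rm cyc}S_2(\kappa_1+\kappa_2,\kappa_3)B_2(\kappa_1,\kappa_2).
\end{equation}
To prove (IV), it is enough to show that $f$ is a linear combination of $\Omega$ and the components of $\kappa$.

\paragraph{The resonance condition.}
Let $n=2$ or $3$, and let $B_n$ have a pole along a piece $\mathcal R$ of a smooth hypersurface. Assume that the projections of $\mathcal R$ to any $n-1$ of the vectors $\kappa_j$, and to the total sum, are submersions. Then none of the denominators on the right of the corresponding equation (\ref{hom}) vanishes identically on $\mathcal R$. Hence
\begin{equation}\label{res}
\Delta_nf=0\quad\mbox{on }\mathcal R.
\end{equation}

For the hypersurface $\Delta_n\Omega=0$, smoothness and the assumption on the projections hold wherever the velocities $g_j=\nabla\Omega(\kappa_j)$ and $g_0=\nabla\Omega(\sum\kappa_j)$ are distinct. Indeed, the conormal is $\sum_j(g_j-g_0)\cdot d\kappa_j$. It involves every $d\kappa_j$, and its coefficients are not all equal. For eqs.(\ref{e1}), (\ref{e2}), (\ref{e3}) we have $\Omega_l=1/(2s)$, $\Omega_l=3\sigma/2$ and $\Omega_k=s$ respectively. So it suffices to check that the values of $s$, or of $\sigma$ for eq.(\ref{e2}), are distinct.

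To exhibit a pole of $B_3$, it suffices by (\ref{B}) to find a resonant point at which
\[
\mathcal N=\sum_{\rm cyc}Q(\theta_1+\theta_2,\theta_3)B_2(\kappa_1,\kappa_2)
\]
is regular and nonzero.

\subsection{Eq.(\ref{e1})}
By (\ref{pm1}),
\begin{equation}\label{B2}
B_2=\frac{2m_1m_2(m_1-m_2)}{k_+\delta-m_+d}.
\end{equation}
This has a pole along $\mathcal R=\{k_+\delta=m_+d\}$. Use the coordinates $m$, $s$, $\rho=2\sigma-s^2$, and put $\varepsilon=m_2/m_+$. On $\mathcal R$ the pairs $(s,\rho)$ of $\kappa_1$, $\kappa_2$ and $\kappa_1+\kappa_2$ are
\[
(s,\rho),\qquad\big(s-\delta,\ \rho-(1-2\varepsilon)\delta^2\big),\qquad\big(s-\varepsilon\delta,\ \rho+\varepsilon(2-\varepsilon)\delta^2\big).
\]
The parameters $m_+,s,\rho,\delta,\varepsilon$ are free. The three values of $s$ are generically distinct, so (\ref{res}) applies.

Expand $f$ in a Laurent series in $m$. Since $m_+$ is free, each term $m^nG(s,\rho)$ satisfies (\ref{res}) separately:
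\[
(1-\varepsilon)^nG(s,\rho)+\varepsilon^nG\big(s-\delta,\rho-(1-2\varepsilon)\delta^2\big)=G\big(s-\varepsilon\delta,\rho+\varepsilon(2-\varepsilon)\delta^2\big).
\]
As $\varepsilon\to0$ this becomes
\[
\varepsilon^n\big[G(s-\delta,\rho-\delta^2)+O(\varepsilon)\big]=\varepsilon\,(nG-\delta G_s+2\delta^2G_\rho)+O(\varepsilon^2).
\]
If $n\le0$, the leading term on the left gives $G=0$. If $n\ge2$, the bracket on the right vanishes for all $\delta$, and again $G=0$. If $n=1$, we obtain
\[
G(s-\delta,\rho-\delta^2)=G-\delta G_s+2\delta^2G_\rho.
\]
The order $\delta^2$ gives $G_{ss}=6G_\rho$. The order $\delta^4$ then gives
\[
0=\tfrac1{24}G_{ssss}-\tfrac12G_{ss\rho}+\tfrac12G_{\rho\rho}=-\tfrac1{36}G_{ssss}.
\]
So $G$ is a combination of $1$, $s$, $3s^2+\rho$ and $s^3+s\rho$. After multiplication by $m$ these are $m$, $k$, $4\eta$ and $2l$, as required.

\subsection{Eq.(\ref{e2})}
\paragraph{Three-wave resonances.}
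Put $\alpha=(\sigma+k)/2$ and $\beta=(\sigma-k)/2$, so that
\[
k=\alpha-\beta,\qquad l=\alpha^2-\beta^2,\qquad\omega=\alpha^3-\beta^3.
\]
By (\ref{pm2}),
\[
B_2=\frac{2m_1m_2(m_-d+k_+s_+)}{m_+(d^2-k_+^2)}.
\]
This has a pole along $d=k_+$, i.e. along $\beta_1=\alpha_2$. The three values of $\sigma$ are generically distinct there, so (\ref{res}) gives
\[
f(m_1,\alpha,\beta)+f(m_2,\beta,\gamma)=f(m_1+m_2,\alpha,\gamma).
\]
Differentiation in $m_1$ and in $m_2$ yields
\[
f_m(m_1,\alpha,\beta)=f_m(m_1+m_2,\alpha,\gamma)=f_m(m_2,\beta,\gamma),
\]
so $f_m$ is a constant. Fixing $\gamma$, we conclude that
\begin{equation}\label{varphi}
f={\rm const}\cdot m+\varphi(\alpha)-\varphi(\beta)
\end{equation}
for some rational function $\varphi$. For the KP itself, such symbols generate the whole hierarchy. Here they are restricted at the next order.

\paragraph{Four-wave resonances.}
Put $\kappa_4=-\kappa_1-\kappa_2-\kappa_3$. The resonance $\Delta_3\Omega=0$ means that $\alpha_1,\dots,\alpha_4$ and $\beta_1,\dots,\beta_4$ have the same power sums of degrees $1,2,3$. One such point is
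\[
\alpha=(0,4,7,11),\qquad\beta=(1,2,9,10).
\]
At this point $k=(-1,2,-2,1)$, $l=(-1,12,-32,21)$ and $\sigma=(1,6,16,21)$. The numbers $m_1,m_2,m_3$ remain free, and the three functions $B_2$ are regular for their generic values.

By (\ref{PQ2}), the part of $\mathcal N$ of highest degree in the $m_j$ is
\[
12m_1m_2m_3\sum_{\rm cyc}(m_1-m_2)(m_1+m_2-m_3)\,w_{12},
\]
where
\[
w_{12}=\frac{(\sigma_1-\sigma_2)\big[(l_1+l_2)k_3-l_3(k_1+k_2)\big]}{(k_1+k_2)^2-(\sigma_1-\sigma_2)^2}.
\]
The coefficient of $m_1m_3$ in the cyclic sum is
\[
w_{23}-w_{12}=\frac{(-10)\cdot20}{0-100}-\frac{(-5)\cdot10}{1-25}=-\frac1{12}.
\]
So $\mathcal N\ne0$ for generic $m_j$. By (\ref{res}) and (\ref{varphi}), we have $\sum\varphi(\alpha_j)=\sum\varphi(\beta_j)$ at all nearby resonant points.

At these points the $\alpha_j$ are the roots of $\prod_j(\zeta-\beta_j)=\varepsilon$, with free $\beta_j$ and $\varepsilon$. Differentiation in $\varepsilon$ gives
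\[
\sum_{j=1}^4\frac{\varphi'(\alpha_j)}{\prod_{i\ne j}(\alpha_j-\alpha_i)}=0
\]
for all $\alpha$ near $(0,4,7,11)$. The left side is the third divided difference of $\varphi'$. Hence $\varphi$ is a polynomial of degree at most three, and $f$ is a combination of $m,k,l,\omega$.

\subsection{Eq.(\ref{e3})}
Now $B_2$ is given by (\ref{B2}) with $d=0$. It has a pole along $s_1=s_2$, where the three projections are clearly submersions. By (\ref{res}), $f$ is additive in $m$ at fixed $s$. So $f=mG(s)$.

For $(s_1,\dots,s_4)$ near $(1,2,3,4)$ put $m_j=-6/\prod_{i\ne j}(s_j-s_i)$. Then $\sum_j m_js_j^n=0$ for $n=0,1,2$, so these points are four-wave resonances. At the central point
\[
(m_1,m_2,m_3)=(1,-3,3),\qquad(k_1,k_2,k_3)=(1,-6,9).
\]
For the pairs $12$, $23$, $31$ the values of $B_2$ are $-24/5$, $-36$, $3/5$. The corresponding values of $Q$ are $-180$, $0$, $-1008$. Hence $\mathcal N=1296/5\ne0$.

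Eq.(\ref{res}) now gives $\sum_{j=1}^4m_jG(s_j)=0$, i.e. the third divided difference of $G$ vanishes. So $G$ is at most quadratic, and $f$ is a combination of $m,k,\eta$. This completes the proof of (IV).

\paragraph{The matrix equations.}
Eliminate $q$ and $p$ by means of $E_0=E_1=0$. Then $E_2=0$ and $E_3=0$ become two four-dimensional evolution equations for the matrix $v$. Consider a symmetry of either of them, built from $v$ by matrix products, scalar constant-coefficient operators and their inverses. On scalar matrices it restricts to a symmetry of eq.(\ref{e1}) or (\ref{e2}). Its linear part is therefore that of a translation. After subtracting this translation, the lowest remaining term is annihilated by $\Delta_n\Omega$ and must vanish. Thus (IV) holds for every $M$.

%%%%%%%%%%%%%%%%
\section{Conclusions}\label{S:concl}
The restriction to two variables met in \cite{Z} is a property of eqs.(\ref{e1}) and (\ref{e2}) themselves. A function of two variables is attained exactly by the linear equation (\ref{int}). A function of three variables cannot be attained by any superposition of plane waves which is meromorphic in the amplitudes, and neither equation has a hierarchy of commuting flows of the form (\ref{flow}). Eq.(\ref{e2}) contains two different integrable sectors, governed by the KP hierarchy and by the Boiti-Leon-Manna-Pempinelli equation. Together they exhaust its generic meromorphic superpositions. The reduction (\ref{e3}) has degree one, while the reduction (\ref{e4}) is completely integrable.

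The negative statements refer to the two definitions given in Secs.\ref{S:def} and \ref{S:symb}. Both concern expansions about $v=0$. We have not studied other backgrounds or symmetries depending explicitly on the coordinates. For eq.(\ref{e1}), the solvable surfaces with profiles other than the soliton also remain to be classified.

\begin{thebibliography}{99}

\bibitem{GGKM} C.S.Gardner, J.M.Greene, M.D.Kruskal and R.M.Miura, Phys. Rev. Lett. {\bf 19} (1967) 1095

\bibitem{ZSh} V.E.Zakharov and A.B.Shabat, Funct. Anal. Appl. {\bf 8} (1974) 226

\bibitem{ZM} V.E.Zakharov and S.V.Manakov, Funct. Anal. Appl. {\bf 19} (1985) 89

\bibitem{JM} M.Jimbo and T.Miwa, Publ. RIMS Kyoto Univ. {\bf 19} (1983) 943

\bibitem{OSTT} Y.Ohta, J.Satsuma, D.Takahashi and T.Tokihiro, Progr. Theor. Phys. Suppl. {\bf 94} (1988) 210

\bibitem{ZS1} A.I.Zenchuk and P.M.Santini, {\it Partially integrable systems in multidimensions by a variant of the dressing method. 1}, arXiv:nlin/0512062

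\bibitem{Z10} A.I.Zenchuk, {\it On integration of multidimensional generalizations of classical $C$- and $S$-integrable nonlinear partial differential equations}, arXiv:1002.4980

\bibitem{Z} A.I.Zenchuk, {\it Differential reductions of the Kadomtsev-Petviashvili equation and associated higher dimensional nonlinear PDEs}, arXiv:0905.2093

\bibitem{ZS2} A.I.Zenchuk and P.M.Santini, J. Phys. A: Math. Theor. {\bf 41} (2008) 185209

\bibitem{MS} S.V.Manakov and P.M.Santini, Phys. Lett. A {\bf 359} (2006) 613

\bibitem{H} R.Hirota, {\it The Direct Method in Soliton Theory}, Cambridge University Press (2004)

\bibitem{DMH} A.Dimakis and F.M\"uller-Hoissen, {\it Burgers and KP hierarchies: a functional representation approach}, arXiv:nlin/0610045

\bibitem{BLMP} M.Boiti, J.J.-P.Leon, M.Manna and F.Pempinelli, Inverse Problems {\bf 2} (1986) 271

\bibitem{GNW} C.R.Gilson, J.J.C.Nimmo and R.Willox, Phys. Lett. A {\bf 180} (1993) 337

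\bibitem{DGRW} B.Dorizzi, B.Grammaticos, A.Ramani and P.Winternitz, J. Math. Phys. {\bf 27} (1986) 2848

\bibitem{Sak} S.Sakovich, {\it Integrability of one bilinear equation: singularity analysis and dimension}, arXiv:2109.02073

\bibitem{Hi} J.Hietarinta, J. Math. Phys. {\bf 28} (1987) 1732

\bibitem{Zig} S.L.Ziglin, Funct. Anal. Appl. {\bf 16} (1982) 181

\bibitem{ZSch} V.E.Zakharov and E.I.Schulman, Physica D {\bf 1} (1980) 192; Physica D {\bf 29} (1988) 283

\bibitem{MY} A.V.Mikhailov and R.I.Yamilov, J. Phys. A: Math. Gen. {\bf 31} (1998) 6707

\bibitem{MN} A.V.Mikhailov and V.S.Novikov, J. Phys. A: Math. Gen. {\bf 35} (2002) 4775

\bibitem{W} J.P.Wang, {\it On the structure of $(2+1)$-dimensional commutative and noncommutative integrable equations}, arXiv:nlin/0606036

\bibitem{TLZ} X.-Y.Tang, S.-Y.Lou and Y.Zhang, Phys. Rev. E {\bf 66} (2002) 046601

\end{thebibliography}
\end{document}
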